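\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\normm}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
\right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\Nc}{\mathcal N}
\newcommand{\1}{\mathbf 1}
\renewcommand{\d}{{\mathrm d}}
\renewcommand{\phi}{\varphi}

\title{Failure of pathwise uniqueness for heat equations\\ driven by symmetric $\alpha$-stable cylindrical L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
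\maketitle

\begin{abstract}
We show that the heat equation with multiplicative symmetric $\alpha$-stable noise admits no uniqueness theorem of Yamada--Watanabe type. Let $\alpha\in(1,2)$, and let the noise be the canonical $\alpha$-stable cylindrical L\'evy process or the symmetric $\alpha$-stable white noise, on a torus of any dimension in which solutions are functions. We construct a bounded coefficient, H\"older continuous of every order less than one, for which pathwise uniqueness fails. This contrasts with the thresholds $1/\alpha$ for scalar stochastic differential equations and $3/4$ for Gaussian white noise. The coefficient is Lipschitz up to a power of a logarithm, and for small powers uniqueness holds. The proof rests on a supermartingale inequality which prevents symmetric stable noise from extinguishing a solution spread over a large region.
\end{abstract}

\begin{flushleft}
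\textbf{\textit{AMS subject classification:}} 60H15, 60G52, 60G20, 60H05
\end{flushleft}

\section{Introduction}

Symmetric $\alpha$-stable noise enters partial differential equations mainly in two forms: the canonical $\alpha$-stable cylindrical L\'evy process in $L^2$, and $\alpha$-stable space-time white noise. Neither takes values in the state space, but both have a theory of stochastic integration in which integrability is an $L^\alpha$-condition on the paths; see Bod\'o and Riedle \cite{BR} for the former and Balan \cite{Balan} for the latter. These theories give a meaning to equations such as
\begin{equation}\label{eq.intro}
\partial_tu=\Delta u+b+\sigma(u)\,\dot L ,
\end{equation}
and the first question about such an equation is which coefficients $\sigma$ determine its solution. Lipschitz continuity suffices. Scalar equations and Gaussian noise both suggest that H\"older continuity of some order below one should suffice too.

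The aim of this work is to prove that it does not. Let $\alpha\in(1,2)$ and let $L$ be either noise on the $d$-dimensional torus, with $d$ any dimension in which \eqref{eq.intro} has function-valued solutions. In Theorem \ref{th.main} we construct a bounded function $\sigma\colon\R\to\R$ with modulus of continuity of order
\[
\omega_\beta(r):=r\log^\beta(e+1/r)
\]
such that \eqref{eq.intro}, with $b=1$ and $u(0)=0$, has two different solutions driven by the same noise. This single coefficient is H\"older continuous of every order less than one. If $\sigma$ may depend on time, one can take $b=0$, and then even uniqueness in law fails. On the other hand, pathwise uniqueness holds when $\beta$ is small. The boundary between uniqueness and non-uniqueness thus lies on the logarithmic scale. We do not determine the critical value of $\beta$.

For scalar equations driven by Brownian motion, Yamada and Watanabe \cite{YW} proved pathwise uniqueness at the H\"older exponent $1/2$. For a symmetric $\alpha$-stable process, Komatsu \cite{Komatsu} proved it at the exponent $1/\alpha$, which is optimal by Bass, Burdzy and Chen \cite{BBC}. The phenomenon survives in the heat equation with Gaussian white noise: uniqueness holds above $3/4$ by Mytnik and Perkins \cite{MP}, fails below $3/4$ by Mueller, Mytnik and Perkins \cite{MMP}, and holds at $3/4$ by recent work of Li, Xiong and Yang \cite{LXY}. It also survives for one-sided stable noise, as studied by Mytnik \cite{Mytnik}: Yang and Zhou \cite{YZ} obtained pathwise uniqueness for non-decreasing H\"older coefficients in a range of parameters.

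Less is known for symmetric stable noise. Evolution equations with the canonical process and Hilbert--Schmidt coefficients were treated by Kosmala and Riedle \cite{KR} and by Bod\'o, Riedle and T\'ybl \cite{BRT}. Bod\'o, Cox, Jakubowski and Riedle \cite{BCJR} established well-posedness for Lipschitz coefficients and arbitrary cylindrical L\'evy processes. For stable white noise on a bounded domain, the Lipschitz case is in \cite{Balan}. Jim\'enez \cite{Jimenez} recently constructed weak solutions on an interval for continuous coefficients, and discusses uniqueness and strong existence among the open problems. We know of no earlier result deciding uniqueness for degenerate H\"older coefficients in \eqref{eq.intro} with either symmetric noise.

Our approach starts from the function $|x|^{\alpha-1}$ on which Komatsu's proof is based. It shows that a symmetric stable process started at a small $x$ reaches size one before hitting zero with probability of order $x^{\alpha-1}$, far more than the probability $x$ for Brownian motion. In the heat equation, a short pulse of strong noise acts on many small cells separately, and the most successful cell ends up with much more mass than all cells had at the start. The heat flow spreads this mass, and the procedure can be repeated. We let infinitely many such amplifications accumulate at time zero. The drift turns the solution into a clock, which allows us to encode the schedule of pulses in a coefficient that does not depend on time. The use of rapidly oscillating coefficients in this last step goes back to Barlow \cite{Barlow} and to \cite{BBC}.

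Section 2 collects facts on the two noises, and Section 3 treats small $\beta$. Section 4 contains the supermartingale inequality, which holds for all bounded integrands. In Section 5 we construct the pulses and prove that they amplify the difference of two solutions. The main result is stated and proved in Section 6.

\section{Preliminaries}

We fix $\alpha\in(1,2)$, $\theta\in\{\alpha,2\}$ and $d\in\mathbb N$ such that
\[
\kappa:=\frac1\alpha-\frac d2\Big(1-\frac1\theta\Big)>0 ,
\]
and write $\theta'$ for the conjugate exponent of $\theta$. For $R\ge1$ let $\T_R:=\R^d/(R\mathbb Z)^d$, a torus of volume $V=R^d$. We denote Lebesgue measure by $|\cdot|$, the norm of $L^p(\T_R)$ by $\norm{\cdot}_p$, and the heat semigroup by $P_t$. For $t\le3$ its kernel satisfies $k_t(x)\le Ct^{-d/2}e^{-c|x|^2/t}$, and hence $\norm{k_t}_p\le Ct^{-d(1-1/p)/2}$. Constants $c,C>0$ may change from line to line and never depend on $R$.

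On a filtered probability space satisfying the usual conditions, let $L$ be an adapted cylindrical L\'evy process, with increments independent of the past, such that
\[
E\big[e^{iL(t)\phi}\big]=\exp\big(-t\norm{\phi}_\theta^\alpha\big)\qquad\text{for }\phi\in L^\theta(\T_R).
\]
For $\theta=2$ this is the canonical $\alpha$-stable cylindrical L\'evy process, and for $\theta=\alpha$ it is symmetric $\alpha$-stable white noise. The condition $\kappa>0$ reads $\alpha<4/d$ and $\alpha<1+2/d$, respectively. It is equivalent to $\int_0^1\norm{k_t}_\theta^\alpha\d t<\infty$, which is needed already to solve \eqref{eq.intro} with $\sigma=1$.

We describe the jumps of both noises in one notation. If $\theta=\alpha$, let $\pi$ be Lebesgue measure on $\T_R$, let $\Pi_y$ be the law of $\xi=\pm\delta_y$ with a symmetric sign, and put $|\phi|_y:=|\phi(y)|$. If $\theta=2$, let $\pi$ be a unit point mass, let $\Pi_y$ be the law of Gaussian white noise $\xi$ on $\T_R$, and put $|\phi|_y:=\norm\phi_2$. We write $E_y$ for expectation under $\Pi_y$. Under $\Pi_y$, the variable $\xi(\phi)$ is distributed as $|\phi|_y\gamma$, where $\gamma$ is a symmetric sign or a standard normal variable, and
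\begin{equation}\label{eq.pi}
\int|\phi|_y^\alpha\,\pi(\d y)=\norm\phi_\theta^\alpha .
\end{equation}
The process $L$ has a jump $s\xi$ at time $r$ for each atom $(r,s,y,\xi)$ of a Poisson random measure with intensity $c_\alpha\,\d r\,s^{-1-\alpha}\d s\,\pi(\d y)\,\Pi_y(\d\xi)$. For $\theta=2$ this expresses that $L$ is a subordinated cylindrical Brownian motion; see \cite{Riedle}.

For a time interval $I$ put
\[
\normm f_I:=\Big(\int_I\norm{f(r)}_\theta^\alpha\,\d r\Big)^{1/\alpha}.
\]
A predictable field $f$ with $\normm f_I<\infty$ a.s.\ is integrable, see \cite[Th.\ 6.1]{BR} and \cite{Balan}, and $\int_If\,\d L$ is the limit in probability, as $\delta\downarrow0$, of the finite sums $\sum_{r\in I,\,s>\delta}s\,\xi(f(r))$. We use two standard properties of stable integrals; compare \cite{RW}. First,
\begin{equation}\label{eq.weak}
P\Big(\Big|\int_If\,\d L\Big|>\Lambda,\ \normm f_I\le\Theta\Big)\le C(\Theta/\Lambda)^\alpha .
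\end{equation}
In particular $E|\int_If\,\d L|\le C\Theta$ if $\normm f_I\le\Theta$ a.s. Secondly, if $I=[t_0,t_1]$ and $f$ is $\F_{t_0}$-measurable, then, given $\F_{t_0}$, the integral is distributed as $\normm f_I$ times a standard symmetric $\alpha$-stable variable.

For bounded predictable $f$, the stochastic convolution
\[
\Nc f(t,x):=\int_0^tk_{t-r}(x-\cdot)f(r)\,\d L(r)
\]
exists for all $(t,x)$, and we choose a predictable version. Let $q\in(\alpha,2)$ be so close to $\alpha$ that $\vartheta:=\theta q/\alpha$ satisfies $qd(1-1/\vartheta)<2$. Then $\int_0^1\norm{k_t}_\vartheta^q\,\d t\le C$. Put $\normm w^*_I:=(\int_I\norm{w(t)}_\vartheta^q\,\d t)^{1/q}$.

\begin{lemma}\label{le.conv}
Let $f$ be bounded and predictable, and $I=[0,T]$ with $T\le1$.
\begin{enumerate}[\rm(a)]
\item $P\big(\normm{\Nc f}^*_I>\Lambda,\ \normm f_I\le\Theta\big)\le C(\Theta/\Lambda)^\alpha$ for all $\Lambda,\Theta>0$.
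\item There is $\nu>0$ such that, if $|f|\le A$ on $I$, then for $t,t'\in I$
\[
E|\Nc f(t,x)|\le CA,\qquad E|\Nc f(t,x)-\Nc f(t',x')|\le CA\big(|t-t'|+|x-x'|\big)^\nu .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $p\ge\theta\vee q$ we have $E_y\norm{P_t(\phi\xi)}_p^q\le C|\phi|_y^q\norm{k_t}_p^q$. This is trivial for $\theta=\alpha$. For $\theta=2$ it follows from Gaussian moments and $\norm{k_t^2*\phi^2}_{p/2}\le\norm{k_t}_p^2\norm\phi_2^2$. Select some jumps by a predictable condition on $(r,s,y)$, and let $\Nc'f$ be their contribution to $\Nc f$. Since $\Pi_y$ is symmetric and $L^p$ has martingale type $q$, see \cite{Pisier},
\begin{equation}\label{eq.type}
E\norm{\Nc'f(t)}_p^q\le C\,E\int_0^t\norm{k_{t-r}}_p^q\iint_{\rm selected}\big(s|f(r)|_y\big)^q\,\frac{\d s}{s^{1+\alpha}}\,\pi(\d y)\,\d r .
\end{equation}
For (a) we may assume $\normm f_I\le\Theta$, by stopping. Select the jumps with $s|f(r)|_y\le\Lambda$. By \eqref{eq.pi}, the expected number of other jumps is at most $C(\Theta/\Lambda)^\alpha$. Integrating \eqref{eq.type} over $t$, with $p=\vartheta$, gives $E(\normm{\Nc'f}_I^*)^q\le C\Lambda^{q-\alpha}\Theta^\alpha$, and Markov's inequality proves (a). By \eqref{eq.weak}, part (b) reduces to the corresponding bounds for $k$ and its translates in the norm $\normm\cdot_I$. These follow from $\kappa>0$ and the Gaussian estimates for $k$ and its derivatives.
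\end{proof}

If $f$ vanishes up to a stopping time $\tau$, then \eqref{eq.weak} and Lemma \ref{le.conv} also hold conditionally on $\F_\tau$.

\begin{definition}
Let $\sigma\colon[0,1]\times\R\to\R$ be bounded and measurable and $b,u_0\in\R$. A solution of
\begin{equation}\label{eq.she}
\partial_tu=\Delta u+b+\sigma(t,u)\,\dot L\quad\text{on }[0,1]\times\T_1,\qquad u(0)=u_0,
\end{equation}
is a predictable field with $u(t,x)=u_0+bt+\Nc(\sigma(\cdot,u))(t,x)$ a.s.\ for each $(t,x)$. Pathwise uniqueness holds if any two solutions on the same filtered probability space, with the same $L$, are modifications of each other.
\end{definition}

We say that $\sigma$ has modulus $\omega_\beta$ if $|\sigma(t,u)-\sigma(t,u')|\le C\omega_\beta(|u-u'|)$ for all $t,u,u'$. Note that $\omega_\beta(r)\le C\omega_\beta(r')$ for $r\le r'$.

\section{Almost Lipschitz coefficients}

The following result is proved by the usual Gronwall argument. It supplies the approximate solutions needed later and shows that our counterexample is on the right scale.

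\begin{theorem}\label{th.unique}
If the bounded coefficient $\sigma$ has modulus $\omega_\beta$ with $0<\beta<\kappa$, then pathwise uniqueness holds for \eqref{eq.she}. If $\sigma$ is Lipschitz in $u$, uniformly in $t$, then a solution exists for every given $L$.
\end{theorem}

\begin{proof}
Put $p=\theta\vee q$ and $\mu=1-qd(1-1/p)/2$. Since $\mu/q\to\kappa$ as $q\downarrow\alpha$, we can choose $q$ in this proof with $\mu/q>\beta$. Select the jumps with $s\le M$, and let $\tau_M$ be the time of the first other jump. Then \eqref{eq.type} gives
\begin{equation}\label{eq.gron}
E\norm{\Nc'f(t)}_p^q\le C_M\int_0^t(t-r)^{\mu-1}E\norm{f(r)}_p^q\,\d r .
\end{equation}
For two solutions let $f=(\sigma(\cdot,u^1)-\sigma(\cdot,u^2))\1_{[0,\tau_M]}$ and $v=\Nc'f$, so that $v=u^1-u^2$ before $\tau_M$. For every $K\ge1$ we have, almost everywhere,
\[
|f|\le C\omega_\beta(|v|)\le CK\big(|v|+\exp(-K^{1/\beta})\big).
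\]
The singular Gronwall lemma yields $E\norm{v(t)}_p^q\le C\exp(C_MK^{q/\mu}-qK^{1/\beta})$, which tends to $0$ as $K\to\infty$. As $\tau_M>1$ for large $M$, uniqueness follows. If $\sigma$ is Lipschitz, \eqref{eq.gron} makes the Picard iteration converge for the equation with $\Nc'$ in place of $\Nc$. These solutions are consistent up to the times $\tau_M$ and so define a solution of \eqref{eq.she}.
\end{proof}

\section{Bounded integrands}

The main result of this section says that a stochastic convolution with integrand bounded by $K$ cannot cancel a function which is large on a region of volume much bigger than $K^a$. It is essential that $a<1$.

\begin{theorem}\label{th.persist}
There exist $a\in(\frac23,1)$ and $V_0$ with the following property. Let $V=R^d\ge V_0$, $K\ge2$ and $K^a\le V(\log V)^{-d-1}$. Let $g$ be an $\F_0$-measurable element of $L^1(\T_R)$, let $f$ be predictable with $|f|\le K$, and put $v(t)=P_tg+\Nc f(t)$. Then for every $t\in(0,1]$
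\[
P\Big(\big|\{x:|v(t,x)|>2\}\big|<\frac V{K^a}\ \Big|\ \F_0\Big)\le\frac{CV}{\int(|P_tg|\wedge K)^a\,\d x}+\frac CV .
\]
\end{theorem}

For the proof, fix an even $C^2$-function $\rho$ which equals $\sqrt{1+z^2}$ for $|z|\le K$, is non-decreasing on $[0,\infty)$ and constant on $[2K,\infty)$, and satisfies $|\rho'|\le1$ everywhere and $|\rho''(z)|\le C/K$ for $|z|\ge K/8$. Then $1\le\rho\le3K$ and $\rho(z)\ge|z|\wedge K$.

\begin{lemma}\label{le.scalar}
Let $a\in[\frac{11}{12},1)$, $z\in\R$ and $\zeta\ge0$. Define
\[
H:=\frac{\rho(z+\zeta\rho(z)\gamma)}{\rho(z)}\wedge2,\qquad\mu:=E[H^a].
\]
Then $\mu\ge\frac12$, $E(H^a-1)^2\le\zeta^2\wedge1$, and
\[
\frac1\mu-1\le\begin{cases}2(1-a)(\zeta^2\wedge1)-\frac1{13}\1_{\{\zeta\ge3\}}&\text{if }|z|\le K/4,\\ C(\zeta^2\wedge1)&\text{if }|z|>K/4.\end{cases}
\]
\end{lemma}

\begin{proof}
Put $h=\zeta\rho(z)|\gamma|$, and let $H_\pm$ be the values of $H$ for the increments $\pm h$. One of them is at least $1$, so $\mu\ge\frac12$. As $\rho$ is $1$-Lipschitz, $|H^a-1|\le|H-1|\le\zeta|\gamma|\wedge1$, which gives the second claim. The elementary inequality $x^a\ge1+a(x-1)-(1-a)(x-1)^2$ for $x\ge0$ now shows
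\begin{equation}\label{eq.mu}
\mu\ge1+a(EH-1)-(1-a)(\zeta^2\wedge1).
\end{equation}

Let $|z|\le K/4$. Since $\rho(K)\ge2\rho(z)$, the variable $H$ does not change if $\rho$ is replaced by the convex function $\sqrt{1+z^2}$. Hence $H_++H_-\ge2$, by convexity if neither term is truncated and trivially otherwise. Moreover $H_+=H_-=2$ if $\zeta|\gamma|\ge3$. As $P(|\gamma|\ge1)\ge\frac14$, we get $EH\ge1+\frac14\1_{\{\zeta\ge3\}}$. By \eqref{eq.mu}, $\mu\ge1-(1-a)(\zeta^2\wedge1)$ in all cases, and $\mu\ge\frac{13}{12}$ if $\zeta\ge3$. This proves the first bound.

Let $|z|>K/4$. Then $H_++H_-\ge2-Ch^2/K^2$, by Taylor's formula if $h\le K/8$ and trivially otherwise. Thus $EH\ge1-C(\zeta^2\wedge1)$, and the second bound follows from \eqref{eq.mu} and $\mu\ge\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.persist}]
Let $\Phi(\zeta):=3(1-a)(\zeta^2\wedge1)-\frac1{13}\1_{\{\zeta\ge3\}}$. Fix $a\in[\frac{11}{12},1)$ so close to $1$ that $\Phi<0$ on $[3,\infty)$ and $\int_0^\infty\Phi(\zeta)\zeta^{-1-\alpha}\d\zeta\le0$. Since $\Phi\ge0$ on $[0,3)$,
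\begin{equation}\label{eq.Phi}
\int_{\zeta_0}^\infty\Phi(\zeta)\,\zeta^{-1-\alpha}\,\d\zeta\le0\qquad\text{for all }\zeta_0\ge0 .
\end{equation}
We condition on $\F_0$ and fix $t$. Let $D=\log V$, and let $\tilde k$ be the kernel $k$ set to zero for $|x|>D$. For $\delta>0$ and $r\le t$ define
\[
X_r(x):=P_tg(x)+\sum_{r'\le r,\ s>\delta}s\,\xi\big(\tilde k_{t-r'}(x-\cdot)f(r')\big),\qquad Y_r:=\int\rho(X_r(x))^a\,\d x .
\]
The process $Y$ moves only by finitely many jumps. We estimate the compensator of $1/Y$.

Consider a jump at time $r$ with given $s$ and $y$. Write $X,Y$ for the values before it and $Y'$ for the value after it, and put $\psi=\rho(X)^a$. The increment at $x$ is distributed as $\zeta(x)\rho(X(x))\gamma$, where
\[
\zeta(x)=s\,\big|\tilde k_{t-r}(x-\cdot)f(r)\big|_y\big/\rho(X(x)).
\]
Let $H(x)$ and $\mu(x)$ be the corresponding quantities from Lemma \ref{le.scalar}, and set $Z:=\int\psi H^a\,\d x$. Then $Y'\ge Z\ge V$ and $\bar Z:=E_yZ=\int\psi\mu\,\d x\ge Y/2$. From the identity
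\[
\frac1Z=\frac1{\bar Z}-\frac{Z-\bar Z}{\bar Z^2}+\frac{(Z-\bar Z)^2}{Z\bar Z^2}
\]
and Jensen's inequality for the probability density $\psi/Y$ we obtain
\[
E_y\frac1{Y'}\le\frac1{Y^2}\int\frac\psi\mu\,\d x+\frac{4\,{\rm Var}_y(Z)}{VY^2}.
\]
If $|x-x'|>2D$, the increments at $x$ and $x'$ are independent under $\Pi_y$: for $\theta=2$ the two kernels have disjoint supports, and for $\theta=\alpha$ one of the increments vanishes. Therefore
\[
{\rm Var}_y(Z)\le CD^d\int\psi^2\,E_y(H^a-1)^2\,\d x\le CD^dK^a\int\psi\,(\zeta^2\wedge1)\,\d x .
\]
For large $V$ we have $4CD^dK^a/V\le1-a$, and Lemma \ref{le.scalar} gives
\[
E_y\frac1{Y'}-\frac1Y\le\frac1{Y^2}\int_{\{|X|\le K/4\}}\psi\,\Phi(\zeta)\,\d x+\frac C{Y^2}\int_{\{|X|>K/4\}}\psi\,(\zeta^2\wedge1)\,\d x .
\]
Integrate this against $\1_{\{s>\delta\}}s^{-1-\alpha}\d s\,\pi(\d y)$. Since $\zeta(x)$ is proportional to $s$, the first term contributes a non-positive amount, by \eqref{eq.Phi}. In the second term $\rho(X)\ge K/4$, so by \eqref{eq.pi} and $|f|\le K$ it contributes at most $C\norm{k_{t-r}}_\theta^\alpha/Y$. The function $r\mapsto\norm{k_{t-r}}_\theta^\alpha$ is integrable, and Gronwall's lemma shows $E[1/Y_t]\le C/Y_0$ uniformly in $\delta$.

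As $\delta\downarrow0$, each $X_t(x)$ converges in probability to some $X_*(x)$. By bounded convergence, $Y_*:=\int\rho(X_*)^a\d x$ satisfies $E[1/Y_*]\le C/Y_0$. By \eqref{eq.weak},
\[
E|v(t,x)-X_*(x)|\le CK\normm{k-\tilde k}_{[0,1]}\le CKe^{-cD^2}.
\]
Hence, outside an event of probability $C/V$, the set $\{|v(t)-X_*|>1\}$ has measure at most $V/K^a$. If also $|\{|v(t)|>2\}|<V/K^a$, then
\[
Y_*\le\rho(3)^aV+(3K)^a\cdot2V/K^a\le CV .
\]
By Markov's inequality this has probability at most $CV/Y_0$. Since $Y_0\ge\int(|P_tg|\wedge K)^a\d x$, the theorem follows.
\end{proof}

\section{Construction of the amplifying pulses}

Let $a$ be as in Theorem \ref{th.persist} and $\eta:=(1-a)/2$. From now on $q$ is fixed so close to $\alpha$ that also $1/\theta-1/\vartheta\le\eta/20$. For $n\ge2$ define
\[
\lambda=2^{-n},\quad Q=n^{3d},\quad V=Q^{20/\eta},\quad R=V^{1/d},\quad K=VQ^{20},\quad\varepsilon=Q^{-8}.
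\]
We add the index $n$ to these parameters when necessary. Define $\beta$ by $R^{2\kappa}K=n^\beta$, and put $B_n:=\lambda_nn^\beta$. We consider $n_1\le n\le m$, where $n_1$ is large. In particular $B_n\le1$, and $B_n$ decreases in $n$.

With $t_n=1/n$, we call $[t_n,t_{n-1}]$ \emph{stage $n$}, so that time runs towards smaller $n$. The stage ends with two consecutive intervals of length $R^{-2}$, the \emph{strong pulse} and then the \emph{weak pulse}. The part before them has length at least $1/(2n^2)$. A pulse $J$ has a height $A_J$ and a width $W_J$, namely
\[
(A_J,W_J)=(K,1)\ \text{ for the strong pulse},\qquad(A_J,W_J)=(\varepsilon K,K)\ \text{ for the weak pulse}.
\]
Let $S_t\colon\R\to\R$ be deterministic $C^2$-functions, measurable in $t$, with $|S_t|,|S_t'|,|S_t''|\le1$. If $t$ lies in a pulse $J$ of a stage $n\in[n_1,m]$, define
\begin{equation}\label{eq.ideal}
\sigma^\circ(t,z):=\lambda R^{2\kappa}A_J\,S_t\big(z/(\lambda W_J)\big),
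\end{equation}
and put $\sigma^\circ(t,z):=0$ for all other $t$.

To pass to the \emph{units of stage $n$}, move the time origin to the start of the strong pulse, multiply times by $R^2$ and lengths by $R$, and divide solutions by $\lambda$ and integrands by $\lambda R^{2\kappa}$. By the self-similarity of $L$ and the definition of $\kappa$, this turns stochastic convolutions on $\T_1$ into stochastic convolutions on $\T_R$. The pulses become $[0,1]$ and $[1,2]$, and on them $\sigma^\circ(t,z)=A_JS_t(z/W_J)$.

A statement holds \emph{with high probability} (w.h.p.) if it fails with probability at most $Cn^{-2}$, where $C$ is independent of $n$, $m$ and $n_1$. It holds w.h.p.\ on an event if its failure within that event has such a probability. Note that $1/Q\le n^{-2}$.

\begin{proposition}\label{pr.amplify}
For each $m$ let $w^i=w_0^i+\Nc f^i$, $i=1,2$, be fields on $\T_1$ with $w^1_0=Q_m^3\lambda_m$ and $w_0^2=0$. Put $v=w^1-w^2$. Assume that
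\begin{enumerate}
\item[\rm(A)] $f^i$ is predictable, is bounded by $\lambda R^{2\kappa}A_J$ on each pulse $J$ of a stage $n\in[n_1,m]$, and vanishes at all other times.
\end{enumerate}
Assume also, for some fixed $c_0>0$, that for each such pulse $J$, w.h.p.\ and in the units of its stage,
\begin{enumerate}
\item[\rm(B)] $\normm{f^i-\sigma^\circ(\cdot,w^i)}_J\le1$ for $i=1,2$;
\item[\rm(C)] $\normm{\sigma^\circ(\cdot,w^1)-\sigma^\circ(\cdot,w^2)}_J\ge c_0A_J\normm{(|v|/W_J)\wedge1}_J-1$.
\end{enumerate}
If $n_1$ is large enough, then the events $E_n:=\{|\int_{\T_1}v(t_n,x)\,\d x|\ge Q_n^3\lambda_n\}$ satisfy $P(E_{n_1-1})\ge\frac34$ for all $m\ge n_1$.
\end{proposition}

We divide the proof into three lemmas, all formulated in the units of stage $n$. Write $f=f^1-f^2$. In the original units $w_0^i$ and $|f^i|$ are at most $B_n$ up to time $t_{n-1}$. Lemma \ref{le.conv}(b) therefore gives a constant $C_0$ such that, at any given time $t$ of the stage and in its units,
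\begin{equation}\label{eq.apriori}
\norm{v(t)}_1\le V^{C_0}\qquad\text{w.h.p.}
\end{equation}

\begin{lemma}\label{le.flat}
Let $\frac14\le\tau_0\le R^2$, $\tau\ge\tau_0$ and $h=P_\tau h_0$, where $\norm{h_0}_1\le V^{C_0}$ and $\norm h_\infty\ge1$. For large $n$, we have $|h|\ge\frac12\norm h_\infty$ on a set of measure at least $\tau_0^{d/2}Q^{-1/2}$.
\end{lemma}

\begin{proof}
For each $j\ge2$ we have $\norm{\nabla^jh}_\infty\le C_j\tau_0^{-j/2}V^{C_0}$. The Landau--Kolmogorov inequality gives
\[
\norm{\nabla h}_\infty\le C_j\norm h_\infty^{1-1/j}\norm{\nabla^jh}_\infty^{1/j}\le C_j\tau_0^{-1/2}V^{C_0/j}\norm h_\infty .
\]
So the inequality holds on a ball of radius $c_j\tau_0^{1/2}V^{-C_0/j}$ around a maximum point of $|h|$. Choose $j$ with $C_0d/j<\eta/40$.
\end{proof}

\begin{lemma}\label{le.strong}
W.h.p.\ on $E_n$, we have $\norm{P_1v(1)}_{\theta'}\ge K$.
\end{lemma}

\begin{proof}
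Let $h_0$ be the value of $v$ at the start of the stage. On $E_n$ its mean value has modulus at least $Q^3$, and w.h.p.\ it satisfies \eqref{eq.apriori}. No noise acts before time $0$, so for $t\in(0,1]$ we have $P_tv(0)=P_\tau h_0$ with $\tau\ge R^2/(2n^2)$. By Lemma \ref{le.flat}, $|P_tv(0)|\ge Q^3/2$ on a set of measure at least $V/Q$. Consequently
\[
\int\big(|P_tv(0)|\wedge2K\big)^a\,\d x\ge VQ/2 .
\]
On $[0,1]$ we have $|f|\le2K$, and $(2K)^a\le2V^{1-\eta}=2V/Q^{20}$. By Theorem \ref{th.persist}, for each $t$ the set $\{|v(t)|>2\}$ has measure at least $Q^{20}/2$, except with conditional probability $C/Q$. By Fubini's theorem and Markov's inequality, w.h.p.\ on $E_n$ this is true for at least half of all $t\in[0,1]$. Conditions (B) and (C) then give
\begin{equation}\label{eq.clock}
\normm f_{[0,1]}\ge cKQ^{10}.
\end{equation}

Consider $U(t):=P_{2-t}v(t)$ for $t\in[0,1]$. This is a stochastic integral with a smooth kernel, so it has c\`adl\`ag paths in $L^{\theta'}$, with jumps $sP_{2-r}(f(r)\xi)$. Jumps of norm greater than $2QK$ occur at the rate
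\[
c\,(QK)^{-\alpha}\int E_y\norm{P_{2-r}(f(r)\xi)}_{\theta'}^\alpha\,\pi(\d y)\ge c\,(QK)^{-\alpha}\norm{f(r)}_\theta^\alpha .
\]
For $\theta=\alpha$ the inequality holds because $\norm{k_{2-r}}_{\theta'}\ge c$. For $\theta=2$ it follows from $E_y\norm{P_t(\phi\xi)}_2^2=\norm{k_t}_2^2\norm\phi_2^2$ and the equivalence of Gaussian moments. The integral of this rate up to the first such jump has expectation at most $1$. Hence the probability that \eqref{eq.clock} holds and no such jump occurs is at most $CQ^{-9\alpha}$. It follows that $\tau:=\inf\{t:\norm{U(t)}_{\theta'}>QK\}$ satisfies $\tau\le1$ w.h.p.\ on $E_n$.

On $\{\tau\le1\}$ let $\phi$ be the norming functional of $U(\tau)$. It is $\F_\tau$-measurable, $\norm\phi_\theta=1$, and $\langle U(\tau),\phi\rangle\ge QK$. We have
\[
\langle U(1)-U(\tau),\phi\rangle=\int_\tau^1f(r)\,P_{2-r}\phi\;\d L(r),
\]
and the integrand has $\normm\cdot_{[0,1]}$-norm at most $2K$. By \eqref{eq.weak}, the integral exceeds $QK/2$ in modulus with probability at most $CQ^{-\alpha}$. Otherwise $\norm{U(1)}_{\theta'}\ge QK/2\ge K$.
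\end{proof}

The large values created by the strong pulse could still cancel in the total mass. The weak pulse rules this out.

\begin{lemma}\label{le.weak}
W.h.p.\ on $E_n$, we have $|\int_{\T_R}v(2,x)\,\d x|\ge VQ^8$.
\end{lemma}

\begin{proof}
All statements below hold w.h.p.\ on $E_n$, and $\normm\cdot$ refers to $[1,2]$. For $t\in[1,2]$ put $g^i(t)=P_{t-1}w^i(1)$ and $z^i=w^i-g^i$, and let $g=g^1-g^2$ and $z=z^1-z^2$. Thus $z^i$ is the stochastic convolution of $f^i\1_{[1,2]}$. Let $G(x)=|x|\wedge K$ and define the $\F_1$-measurable variable
\[
\Gamma:=\varepsilon\normm{G(g)} .
\]

\emph{Step 1: $\Gamma$ is large.} Let $t\in[\frac54,\frac32]$. If $\norm{g(t)}_\infty\le K$, then Young's inequality and Lemma \ref{le.strong} give
\[
\norm{G(g(t))}_\theta=\norm{g(t)}_\theta\ge c\norm{P_1v(1)}_{\theta'}\ge cK .
\]
Otherwise, \eqref{eq.apriori} at time $1$ and Lemma \ref{le.flat} give $\norm{G(g(t))}_\theta\ge K/(2Q)$. Hence $\Gamma\ge\varepsilon K/Q^2=VQ^{10}$.

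\emph{Step 2: $z$ is small.} The function $F_t(x,y):=\sigma^\circ(t,y+x)-\sigma^\circ(t,y)$ satisfies, by the bounds on $S_t$,
\begin{equation}\label{eq.F}
\begin{gathered}
|F_t(x,y)|\le2\varepsilon G(x),\\
|F_t(x,y)-F_t(x',y')|\le\varepsilon|x-x'|+4\varepsilon\,G(x')\,G(y-y')/K .
\end{gathered}
\end{equation}
By (B) we have $\normm{f-F(v,w^2)}\le2$. Let $\tau$ be the first time at which $\normm f_{[1,\tau]}=3\Gamma$, or $\tau=2$ if there is none. H\"older's inequality and Lemma \ref{le.conv}(a), applied conditionally on $\F_1$, show
\[
\normm z_{[1,\tau]}\le V^{1/\theta-1/\vartheta}\normm z^*_{[1,\tau]}\le Q^2\Gamma .
\]
By \eqref{eq.F}, $\normm f_{[1,\tau]}\le2\Gamma+2\varepsilon Q^2\Gamma+2<3\Gamma$. Therefore $\tau=2$ and $\normm z\le Q^2\Gamma$. Condition (C) now yields
\begin{equation}\label{eq.lower}
\normm f\ge c_0\big(\Gamma-\varepsilon\normm z\big)-3\ge c_0\Gamma/2 .
\end{equation}

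\emph{Step 3: freezing the integrand.} The field $f^\circ:=F(g,g^2)$ is $\F_1$-measurable. Since $|f^2|\le\varepsilon K$, Lemma \ref{le.conv}(b) gives, at each point,
\[
E\big[(G(z^2)/K)^\theta\,\big|\,\F_1\big]\le E\big[|z^2|/K\,\big|\,\F_1\big]\le C\varepsilon .
\]
As $\alpha\le\theta\le2$, Jensen's inequality shows that $\normm{\varepsilon G(g)G(z^2)/K}^\alpha$ has conditional expectation at most $C\varepsilon^{\alpha/2}\Gamma^\alpha$. So this norm is at most $Q\varepsilon^{1/2}\Gamma=Q^{-3}\Gamma$. With \eqref{eq.F}, Step 2 and \eqref{eq.lower} we obtain
\[
\normm{f-f^\circ}\le CQ^{-3}\Gamma,\qquad\normm{f^\circ}\ge c_0\Gamma/4 .
\]
Finally,
\[
\int v(2,x)\,\d x=\Big(\int v(1,x)\,\d x+\int_1^2f^\circ\,\d L\Big)+\int_1^2(f-f^\circ)\,\d L .
\]
By \eqref{eq.weak}, the last integral has modulus at most $Q^{-2}\Gamma$. Given $\F_1$, the bracket is a shifted stable variable with scale $\normm{f^\circ}$. The stable density is bounded, so on the $\F_1$-measurable event $\{\normm{f^\circ}\ge c_0\Gamma/4>0\}$ the bracket lies in $[-2Q^{-2}\Gamma,2Q^{-2}\Gamma]$ with conditional probability at most $CQ^{-2}$. Hence $|\int v(2,x)\,\d x|\ge Q^{-2}\Gamma\ge VQ^8$.
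\end{proof}

\begin{proof}[Proof of Proposition \ref{pr.amplify}]
The event $E_m$ is certain, because $v=Q_m^3\lambda_m$ up to time $t_m$. In the original units, Lemma \ref{le.weak} says that $|\int v(t_{n-1},x)\,\d x|\ge Q_n^8\lambda_n\ge Q_{n-1}^3\lambda_{n-1}$ w.h.p.\ on $E_n$. Thus $P(E_n\setminus E_{n-1})\le Cn^{-2}$, and the sum of these probabilities over $n\ge n_1$ is at most $\frac14$ if $n_1$ is large.
\end{proof}

\section{Failure of uniqueness}

We can now state our main result.

\begin{theorem}\label{th.main}
Let $\alpha\in(1,2)$, $\theta\in\{\alpha,2\}$ and $\kappa>0$. There exist $\beta<\infty$ and a compactly supported function $\sigma\colon\R\to\R$ with modulus $\omega_\beta$ such that pathwise uniqueness fails for
\[
\partial_tu=\Delta u+1+\sigma(u)\,\dot L\quad\text{on }[0,1]\times\T_1,\qquad u(0)=0 .
\]
In particular, $\sigma$ is bounded and H\"older continuous of every order less than one.
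\end{theorem}

The solutions will stay close to $u=t$, so the pulses can be regarded as intervals of values of $u$. On each of them $\sigma$ will oscillate in such a way that all relevant shifts change it appreciably.

\begin{lemma}\label{le.profile}
For each integer $M\ge2$ there is a smooth $2\pi M$-periodic function $S$ with $|S|,|S'|,|S''|\le1$ such that, with $c$ independent of $M$,
\[
\frac1{2\pi M}\int_0^{2\pi M}|S(x+z)-S(x)|\,\d x\ge c\,(|z|\wedge1)\qquad\text{for }|z|\le\pi M .
\]
\end{lemma}

\begin{proof}
The Rudin--Shapiro signs $\epsilon_j$ satisfy $|\sum_{j=1}^M\epsilon_je^{ijx}|\le5\sqrt M$ for all $x$ and $M$; see \cite{Rudin}. Put $S(x)=(5\sqrt M)^{-1}\sum_{j=1}^M\epsilon_j\cos(jx/M)$. Bernstein's inequality gives the bounds on the derivatives. The mean of $(S(x+z)-S(x))^2$ over a period equals $(25M)^{-1}\sum_{j=1}^M(1-\cos(jz/M))$. For $|z|\le2\pi$, the terms with $j\le M/2$ show that this is at least $cz^2$. For $2\pi\le|z|\le\pi M$ it is at least $1/50$, because $|\sum_j\cos(jz/M)|\le\pi M/|z|\le M/2$. It remains to note that $|S(x+z)-S(x)|\le2(|z|\wedge1)$.
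\end{proof}

Let $S^{(n)}$ be this function for $M_n=\lceil2^{n/2}\rceil$. Choose $\iota\in(0,1)$ with $q(1-\iota)>\alpha$, and put $h_n=\lambda_n^\iota$. For a pulse $J$ of stage $n$ let $\chi_J(u)=1\wedge({\rm dist}(u,\R\setminus J)/h_n)$. Define
\begin{equation}\label{eq.sigma}
\sigma(u):=\sum_{n\ge n_1}\ \sum_{J\text{ in stage }n}\chi_J(u)\,\lambda_nR_n^{2\kappa}A_J\,S^{(n)}\big(u/(\lambda_nW_J)\big).
\end{equation}
A summand of stage $n$ is bounded by $\lambda_nn^\beta$ and has Lipschitz constant at most $2n^\beta$. Since $\lambda_n=2^{-n}$, we have $n^\beta(r\wedge\lambda_n)\le C\omega_\beta(r)$ for all $r$, so the summands have modulus $\omega_\beta$ with a common constant. They are supported in non-overlapping intervals and vanish at the endpoints, and therefore $\sigma$ has modulus $\omega_\beta$ too.

Let $\sigma^m$ be the sum \eqref{eq.sigma} restricted to $n\le m$. It is Lipschitz, $|\sigma^m|\le1$, and $\sigma^m\to\sigma$ uniformly. Let $u^{i,m}$, $i=1,2$, be the solutions from Theorem \ref{th.unique} for the coefficient $\sigma^m$, the drift $b=1$ and the initial values $w_0^i$ of Proposition \ref{pr.amplify}. In \eqref{eq.ideal} take $S_t(x)=S^{(n)}(x+t/(\lambda_nW_J))$, and define
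\[
y^i=u^{i,m}-t,\qquad f^i=\sigma^\circ(\cdot,y^i),\qquad e^i=\sigma^m(u^{i,m})-f^i,\qquad w^i=w_0^i+\Nc f^i .
\]
Then $y^i-w^i=\Nc e^i$.

\begin{lemma}\label{le.verify}
There is $c_1>0$ such that $\normm{e^i}_{[0,t_{n-1}]}\le\lambda_n^{1+c_1}$ w.h.p. Moreover, the fields $w^i$ satisfy Conditions {\rm(A)}, {\rm(B)} and {\rm(C)}.
\end{lemma}

\begin{proof}
Condition (A) is clear. Let $I=[0,t_{n-1}]$, and let $D_n$ be the set of $t\in I$ within distance $2h_n$ of an endpoint of a pulse. Then $|D_n|\le C\sqrt{h_n}$. If $t\in I$ and $|z|\le h_n$, then $|\sigma^m(t+z)|\le B_n$. If in addition $t\notin D_n$, then $\sigma^m(t+z)=\sigma^\circ(t,z)$. With $\chi^i:=\1_{\{|y^i|>h_n\}}$ we therefore have on $I$
\begin{equation}\label{eq.err}
|\sigma^m(u^{i,m})|\le B_n+\chi^i,\qquad|e^i|\le2B_n\1_{D_n}+2\chi^i .
\end{equation}
Let $\tau$ be the first time at which $\normm{\chi^i}_{[0,\tau]}=B_n$, or $\tau=t_{n-1}$ if there is none in $I$. By \eqref{eq.err} and Lemma \ref{le.conv}(a), $\normm{y^i}^*_{[0,\tau]}\le2QB_n$ w.h.p. Chebyshev's inequality gives $\norm{\chi^i(t)}_\theta^\alpha\le(\norm{y^i(t)}_\vartheta/h_n)^q$, so that w.h.p.
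\[
\normm{\chi^i}_{[0,\tau]}\le(2QB_n/h_n)^{q/\alpha}\le n^C\lambda_n^{q(1-\iota)/\alpha}<B_n .
\]
Hence $\tau=t_{n-1}$, and the bound on $e^i$ follows from \eqref{eq.err}.

By Lemma \ref{le.conv}(a), $\normm{y^i-w^i}_I\le Q\lambda_n^{1+c_1}$ w.h.p. On stage $n$, the function $\sigma^\circ(t,\cdot)$ has Lipschitz constant at most $n^\beta$. Passing to the units of the stage multiplies norms by $\lambda_n^{-1}$ times a power of $n$. This proves (B).

For (C) we work on a pulse $J$ in the units of its stage. There $\sigma^\circ$ is periodic in $t$, with a period $\ell\le n^C\lambda_n^{1/2}$. Divide $J$ into intervals of length $\ell$ and a shorter remainder. Let $\bar w^i$ be obtained by freezing $w^i$ at the left endpoint of each interval, and put $\bar v=\bar w^1-\bar w^2$. By Lemma \ref{le.conv}(b),
\[
E|w^i-\bar w^i|\le n^C\ell^\nu,\qquad P(|\bar v|>M_n)\le n^C/M_n
\]
at every point. Any field with $|\phi|\le2$ satisfies $\normm\phi_J\le C(\int_J\int|\phi|)^{1/\theta}$. Consequently, replacing $w^i$ by $\bar w^i$, discarding the remainder, and discarding the set $\{|\bar v|>M_n\}$ changes the two norms in (C) by amounts with expectation $O(e^{-cn})$. On each full interval $J'$, the inequalities of Jensen and Minkowski and Lemma \ref{le.profile} give
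\begin{align*}
\ell^{-1/\alpha}\normm{\sigma^\circ(\cdot,\bar w^1)-\sigma^\circ(\cdot,\bar w^2)}_{J'}
&\ge\norm{\frac1\ell\int_{J'}\big|\sigma^\circ(t,\bar w^1)-\sigma^\circ(t,\bar w^2)\big|\,\d t}_\theta\\
&\ge cA_J\norm{\big((|\bar v|/W_J)\wedge1\big)\1_{\{|\bar v|\le M_n\}}}_\theta .
\end{align*}
Summing the $\alpha$-th powers over $J'$ proves (C).
\end{proof}

The last ingredient is a compactness argument of the kind used by Gy\"ongy and Krylov \cite{GK}.

\begin{lemma}\label{le.limit}
Let $\sigma^m(t,u)$ be uniformly bounded, continuous in $u$, and uniformly convergent to $\sigma$. Let $u^{1,m}$ and $u^{2,m}$ solve \eqref{eq.she} for $\sigma^m$ with the same noise and with initial values tending to $0$. Assume that for some $T\le1$, $\delta>0$ and all large $m$
\begin{equation}\label{eq.sep}
P\Big(\Big|\int_0^T\big(\sigma^m(\cdot,u^{1,m})-\sigma^m(\cdot,u^{2,m})\big)\,\d L\Big|\ge\delta\Big)\ge\frac12 .
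\end{equation}
Then \eqref{eq.she} with $u_0=0$ has two solutions with the same noise which, with positive probability, differ on a set of positive measure.
\end{lemma}

\begin{proof}
By Lemma \ref{le.conv}(b) and the Kolmogorov--Riesz theorem, the laws of $u^{i,m}$ are tight in $L^1([0,1]\times\T_1)$. Identify $L$ with the sequence of L\'evy processes $L(\cdot)e_k$, where $(e_k)$ is the trigonometric basis. Along a subsequence, $(u^{1,m},u^{2,m},L)$ converges in law to some $(u^1,u^2,L)$. The independence of the increments of $L$ after time $t$ from the restriction of the triple to $[0,t]$ passes to the limit. So $L$ is a noise for the augmented filtration generated by the limit, and $u^1,u^2$ have predictable versions.

Let $\phi$ be deterministic with $\normm\phi_{[0,1]}<\infty$. By dominated convergence, the integrands $\phi\,\sigma^m(\cdot,u^{i,m})$ converge in law in $L^\alpha(0,1;L^\theta)$, jointly with the triple. Let $\mathcal A_j$ average a field over the preceding interval of a time grid of mesh $1/j$ and take its $j$-th Fej\'er mean in space. These contractions converge to the identity uniformly on compact subsets of $L^\alpha(0,1;L^\theta)$. Moreover, $\int\mathcal A_jf\,\d L$ is a continuous function of $f$ and of finitely many increments of the processes $L(\cdot)e_k$. Using \eqref{eq.weak} for $f-\mathcal A_jf$, we conclude that $\int\phi\,\sigma^m(\cdot,u^{i,m})\,\d L$ converges in law to $\int\phi\,\sigma(\cdot,u^i)\,\d L$, jointly in $i$ and with the triple.

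Choosing $\phi(r)=\int_r^1P_{t-r}\psi(t)\,\d t$ for smooth $\psi$ shows that $u^i=bt+\Nc(\sigma(\cdot,u^i))$ almost everywhere. After a change on a null set, $u^i$ is thus a solution. Choosing $\phi=\1_{[0,T]}$ shows that \eqref{eq.sep} holds in the limit, so $u^1$ and $u^2$ cannot agree almost everywhere a.s.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.main}]
Let $\sigma$ be given by \eqref{eq.sigma} and put $T=t_{n_1-1}$. We have
\[
\int_0^T\big(\sigma^m(u^{1,m})-\sigma^m(u^{2,m})\big)\,\d L=\int v(T,x)\,\d x-w_0^1+\int_0^T(e^1-e^2)\,\d L .
\]
By Lemma \ref{le.verify} and Proposition \ref{pr.amplify}, the first term on the right has modulus at least $4\lambda_{n_1}$ with probability at least $\frac34$. The second term tends to $0$ as $m\to\infty$. By Lemma \ref{le.verify} and \eqref{eq.weak}, the third has modulus at most $\lambda_{n_1}$ outside an event of probability $Cn_1^{-2}$. For a sufficiently large fixed $n_1$, this gives \eqref{eq.sep} with $\delta=\lambda_{n_1}$, and Lemma \ref{le.limit} completes the proof.
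\end{proof}

If the coefficient may depend on time, no clock is needed and the conclusion is stronger.

\begin{theorem}\label{th.law}
Under the assumptions of Theorem \ref{th.main}, there is a bounded measurable $\sigma\colon[0,1]\times\R\to\R$ with modulus $\omega_\beta$ and $\sigma(t,0)=0$ such that \eqref{eq.she}, with $b=0$ and $u_0=0$, has a solution which is not identically zero. In particular, uniqueness in law fails.
\end{theorem}

\begin{proof}
Let $\sigma^m$ be the coefficient \eqref{eq.ideal} with $S_t=\tanh$, and let $\sigma$ be its uniform limit as $m\to\infty$. As before, $\sigma$ has modulus $\omega_\beta$. Let $w^1$ solve \eqref{eq.she} for $\sigma^m$ with $b=0$ and initial value $Q_m^3\lambda_m$, and let $w^2=0$. Conditions (A) and (B) are trivial, and (C) follows from $|\tanh z|\ge c(|z|\wedge1)$. Proposition \ref{pr.amplify} gives \eqref{eq.sep}. By Lemma \ref{le.limit} there are two different solutions, and at least one of them differs from the solution $0$.
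\end{proof}

\begin{remark}\rm
Theorems \ref{th.unique} and \ref{th.main} show that the critical H\"older exponent for both noises is $1$. The exponent $\beta$ produced by our construction is far larger than $\kappa$, and we do not know whether pathwise uniqueness fails for every $\beta>\kappa$. The case of a time-independent coefficient without drift, such as $\sigma(u)=|u|^\gamma$, also remains open.
\end{remark}

\end{document}
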